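\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools,bm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{introthm*}{Theorem}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cat}{\textup{Cat}}
\newcommand{\CAT}{\textup{\textsc{Cat}}}
\newcommand{\FUN}{\textup{\textsc{Fun}}}
\newcommand{\PSH}{\textup{\textsc{PSh}}}
\newcommand{\PR}{\textup{\textsc{Pr}}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Spc}{Spc}
\newcommand{\op}{\textup{op}}
\newcommand{\id}{\textup{id}}
\newcommand{\ev}{\textup{ev}}
\newcommand{\pr}{\textup{pr}}
\newcommand{\incl}{\textup{incl}}
\newcommand{\LL}{\textup{L}}
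\newcommand{\V}{\mathcal V}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathcal R}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\iso}{\xrightarrow{\;\sim\;}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title[Automatic $(\infty,2)$-naturality]{Automatic $\bm{(\infty,2)}$-naturality and\\ the Yoneda embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\CC$ be an $(\infty,2)$-category with tensors or cotensors with $[1]$. We prove that a functor out of its underlying $(\infty,1)$-category extends to an $(\infty,2)$-functor if and only if it preserves adjoint pairs. The extension is then unique, and every natural transformation between such functors is uniquely $(\infty,2)$-natural. This contains Lenz's theorem on the Yoneda embedding and extends it to enriched $\infty$-categories.

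The Yoneda embedding of $(\infty,n)$-categories is uniquely $(\infty,n+1)$-natural for all $n$. Automatic naturality of arbitrary transformations fails for every $n\ge2$, but it holds again if one enriches over the Gray tensor product.
\end{abstract}
\maketitle

\section*{Introduction}
Presheaves can be made covariantly functorial in two ways: by their universal property as a free cocompletion, or by taking left adjoints of the restriction functors. Haugseng--Hebestreit--Linskens--Nuiten \cite{HHLN} and Ramzi \cite{Ram} proved that the two resulting $(\infty,1)$-functors agree, so that the Yoneda embedding is natural for both. Ben-Moshe \cite{BM2} made it $(\infty,2)$-natural for the first functoriality. Lenz \cite{Len} then did so for the second, and in fact for every $(\infty,2)$-functor refining the presheaf functor.

The general statement behind Lenz's theorem \cite[Proposition~2.1]{Len} is that a natural transformation from the inclusion of small into large $\infty$-categories to an $(\infty,2)$-functor is uniquely $(\infty,2)$-natural, provided that its components are fully faithful. The proof uses that this inclusion is corepresented by the terminal category. It therefore does not apply to other functors, or to enriched $\infty$-categories, for which $(\infty,2)$-naturality was asked for in \cite[Question~1.7]{BM1}.

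We show that one can allow arbitrary functors, transformations and targets. We also determine which functors admit an $(\infty,2)$-categorical refinement in the first place. Write $\iota_1\CC$ for the underlying $(\infty,1)$-category of $\CC$.

\begin{introthm*}[See Theorem~\ref{thm:main}]
Let $\CC$ be an $(\infty,2)$-category that has tensors or cotensors with $[1]$, and let $\DD$ be any $(\infty,2)$-category. Then the restriction
\[
\FUN(\CC,\DD)\longrightarrow\FUN(\iota_1\CC,\DD)
\]
is a fully faithful functor of $(\infty,2)$-categories. Its essential image consists of those $F$ for which $Ff$ is left adjoint to $Fg$ whenever $f$ is left adjoint to $g$.
\end{introthm*}

The criterion asks for no compatibility between the adjunctions, and it can be checked in the homotopy $2$-category of $\DD$. Some hypothesis on $\CC$ is needed, as the walking $2$-morphism shows. For the Yoneda embedding we obtain:

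\begin{introthm*}[See Theorems~\ref{thm:enriched} and~\ref{thm:n-yoneda}]
For every presentably monoidal $\infty$-category $\V$, the $\V$-enriched presheaf functor has a unique enhancement to an $(\infty,2)$-functor, and the enriched Yoneda embedding is uniquely $(\infty,2)$-natural. For presheaves on $(\infty,n)$-categories, $1\le n\le\omega$, the same holds with $(\infty,n+1)$ in place of $(\infty,2)$.
\end{introthm*}

The last sentence is proved by adapting Lenz's argument. It suggests that the first theorem might also extend to higher dimensions. This turns out to depend on the tensor product:

\begin{introthm*}[See Proposition~\ref{prop:counter} and Theorem~\ref{thm:gray}]
For every $2\le n\le\omega$ there is a natural transformation from the identity to an $(\infty,n+1)$-endofunctor of the $(\infty,n+1)$-category of $(\infty,n)$-categories that is not $(\infty,n+1)$-natural.

On the other hand, let $\CC$ and $\DD$ be enriched in $(\infty,\omega)$-categories with the Gray tensor product, and let $\CC$ have tensors or cotensors with $[1]$. Then enriched functors $\CC\to\DD$ form a full subcategory of the functors between the underlying $(\infty,1)$-categories.
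\end{introthm*}

For strict $2$-categories, uniqueness of enrichments under hypotheses of this kind goes back to Power \cite{Pow}. When $\DD$ is an $(\infty,1)$-category, the first theorem is a version of the familiar description of a simplicially enriched category with cylinders as a localization; compare \cite[Proposition~1.3.4.7]{HA}. The closest homotopy coherent result is due to Abell\'an \cite{Abe}. Settling a conjecture of Dyckerhoff--Kapranov--Schechtman--Soibelman, he showed that functors out of the simplex $2$-category $\bm\Delta$ are the same as cosimplicial objects whose cofaces and codegeneracies are suitably adjoint. Although $\bm\Delta$ has neither tensors nor cotensors with $[1]$, his theorem and ours are both special cases of Theorem~\ref{thm:general}, whose proof is independent of \cite{Abe}.

\subsection*{Strategy and outline}
Suppose that $\CC$ has cotensors and that $F\colon\iota_1\CC\to\Cat$ is a functor. The free $(\infty,2)$-functor on $F$ sends $c$ to the coend $\int^{[n]}[n]\times F(c^{[n]})$, and we have to show that this is just $F(c)$. In Section~\ref{sec:real} we write such a coend as a localization of a cartesian fibration over $\Delta$. The adjointness assumption says precisely that the objects in the fiber over $[0]$ are local, which lets us compute the localization. We deduce the first theorem in Section~\ref{sec:rigid} and turn to the Yoneda embedding in Section~\ref{sec:yoneda}. Section~\ref{sec:higher} contains the counterexample and the Gray-enriched statement. There the coend is computed by Loubaton's effectivity theorem \cite{Lou}, which is not used elsewhere.

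\subsection*{Conventions}
From now on we drop the prefix $\infty$. We write $\Cat_n$ and $\widehat\Cat_n$ for the $1$-categories of small and of large $n$-categories, and $\iota_k$ for the underlying $k$-category. As in \cite{Len}, small caps denote higher categorical refinements. We omit the index $n=1$ and put $\omega\pm1=\omega$. Mapping spaces are denoted by $\hom$ and enriched mapping objects by $\CC(x,y)$. We enlarge the universe whenever we need a given category to be small.

An \emph{enhancement} of a functor or transformation is a lift along the relevant forgetful functor, including the identification with the given datum. It is \emph{unique} if the space of enhancements is contractible. The notation $f\dashv g$ only asserts that a unit and a counit exist.

\section{Realization of simplicial categories}\label{sec:real}
A \emph{retraction} in a category is a diagram indexed by $[2]$ whose composite is an equivalence. We use this equivalence to write it as $a\xrightarrow{s}b\xrightarrow{r}a$ with $rs\simeq\id$. Retractions $a\to b\to a$ and $b\to c\to b$ have an evident \emph{composite} $a\to c\to a$. A retraction in a $2$-category is a \emph{reflection} if $r\dashv s$. Reflections are closed under composition, and they are preserved by $2$-functors. We need three elementary facts about them.

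\begin{lemma}\label{lem:refl}\leavevmode
\begin{enumerate}
\item A retraction $A\xrightarrow{s}B\xrightarrow{r}A$ of categories is a reflection if and only if $r\colon\hom(b,sa)\to\hom(rb,rsa)$ is an equivalence for all $a\in A$ and $b\in B$.
\item A retraction $a\xrightarrow{s}b\xrightarrow{r}a$ in a $2$-category $\DD$ is a reflection if and only if $\DD(a,z)\xrightarrow{r^*}\DD(b,z)\xrightarrow{s^*}\DD(a,z)$ is a reflection for all $z\in\DD$.
\item Reflections of categories are closed under colimits in $\Fun([2],\Cat)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The condition implies that the equivalence $rs\simeq\id$ is a counit. Conversely, if $r\dashv s$ and $rs\simeq\id$, then the counit is invertible, by \cite[Lemma~A1.1.1]{Joh} applied to homotopy categories. The map in question thus differs from the adjunction equivalence by an equivalence.

(2) If $r\dashv s$, then $s^*\dashv r^*$. For the converse, part (1) says that whiskering with $s$ is an equivalence $\hom(f,gr)\to\hom(fs,grs)$ for all $f\colon b\to z$ and $g\colon a\to z$. Let $\epsilon\colon rs\simeq\id$ be the given equivalence. Taking $f=\id_b$ and $g=s$, we find $\eta\colon\id_b\to sr$ with $\eta s\simeq(s\epsilon)^{-1}$, which is one triangle identity. Taking $f=r$ and $g=\id_a$, we see that the other identity $\epsilon r\circ r\eta\simeq\id_r$ may be checked after whiskering with $s$. It then reads $\epsilon rs\simeq rs\epsilon$, which follows from the interchange law because $\epsilon$ is invertible.

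(3) Mapping spaces in a limit of categories are limits of mapping spaces, so reflections are closed under limits by (1). The functors $\Fun(-,Z)$ take colimits to limits, so the claim follows from (2).
\end{proof}

For $X\colon\Delta^\op\to\Cat$ we write $|X|=\int^{[n]\in\Delta}[n]\times X_n$, with the coend taken in $\Cat$. Let $\sigma\colon X_0\to X_n$ be the degeneracy and let $\lambda\colon X_n\to X_0$ be restriction to the last vertex.

\begin{proposition}\label{prop:key}
If $X_0\xrightarrow{\sigma}X_n\xrightarrow{\lambda}X_0$ is a reflection for every $n$, then the structure map $X_0\to|X|$ is an equivalence.
\end{proposition}

No Segal condition is assumed. The first half of the proof is the last vertex argument known for simplicial sets; see \cite[\S7.3]{Cis}.

\begin{proof}
Let $E\to\Delta$ be the cartesian unstraightening of $X$, and let $i\colon X_0\to E$ be the inclusion of the fiber over $[0]$. For $x\in X_n$ let $w_x\colon i\lambda x\to x$ be the cartesian lift of the last vertex $[0]\to[n]$. Write $W$ for the collection of all $w_x$. We first show that $|X|\simeq E[W^{-1}]$.

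By \cite[\S7]{GHN}, the total category of the unstraightening is naturally equivalent to $\int^{[n]}\Delta_{/[n]}\times X_n$. In particular, it preserves colimits as a functor of $X$. Applying it to the co-Yoneda decomposition $X\simeq\int^{[n]}\hom(-,[n])\times X_n$ gives a presentation
\[
E\simeq\int^{[n]}\Delta_{/[n]}\times X_n
\]
whose structure maps are maps of cartesian fibrations. The one indexed by $\beta\colon[m]\to[n]$ is the functor $\Delta_{/[m]}\times X_n\to E$ sending $(\alpha,x)$ to $\alpha^*\beta^*x$.

The functor $\ell\colon\Delta_{/[m]}\to[m]$ sending $\alpha\colon[k]\to[m]$ to $\alpha(k)$ is natural in $[m]$. It has the fully faithful right adjoint $j\mapsto([j]\subset[m])$, so it is the localization at the unit maps. Let $v_\alpha$ be the morphism with target $\alpha$ given by the last vertex $[0]\to[k]$. Then $\ell$ inverts $v_\alpha$, and the composite of $v_\alpha$ with the unit at $\alpha$ is again a morphism of this form. By 2-out-of-3, $\ell$ is also the localization at the $v_\alpha$. Hence $\ell\times X_n$ is the localization at the morphisms $(v_\alpha,\id_x)$. These are cartesian, and their images in $E$ are exactly the members of $W$. Passing to the colimit, we conclude that the functors $\ell\times X_n$ induce a localization $q\colon E\to|X|$ at $W$. By construction, $qi$ is the structure map $X_0\to|X|$.

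The functor $qi$ is essentially surjective, since $q$ is and $qx\simeq qi\lambda x$. The functor $i$ is fully faithful, since $[0]$ has only one endomorphism. Now let $x\in X_n$ and $z\in X_0$. There is only one map $[n]\to[0]$, so $\hom_E(x,iz)\simeq\hom_{X_n}(x,\sigma z)$. Under this identification, precomposition with $w_x$ becomes
\[
\hom_{X_n}(x,\sigma z)\xrightarrow{\;\lambda\;}\hom_{X_0}(\lambda x,\lambda\sigma z)\simeq\hom_{X_0}(\lambda x,z),
\]
which is an equivalence by Lemma~\ref{lem:refl}(1). Thus the presheaf $\hom_E(-,iz)$ inverts $W$, that is, it lies in the image of the fully faithful functor $q^*\colon\PSh(|X|)\to\PSh(E)$. The unit of $q_!\dashv q^*$ is therefore invertible at this presheaf. This unit is the map $\hom_E(-,iz)\to\hom_{|X|}(q(-),qiz)$, so $qi$ is fully faithful.
\end{proof}

\section{Rigidity of 2-functors}\label{sec:rigid}
We begin with a criterion that works over any presentably monoidal category $\V$. By \cite{GH,Hei1}, a presentable left $\V$-module $M$ can be viewed as a $\V$-category. The category $\Fun^\LL_\V(M,M')$ of colimit preserving module maps is then the full subcategory of those $\V$-functors that preserve colimits and tensors. For a small $\V$-category $\CC$ there is a presentable $\V$-module $\PSh_\V(\CC)$ and a fully faithful $\V$-functor $y\colon\CC\to\PSh_\V(\CC)$ with the following properties \cite{Hin1,Hin2}; see also \cite[\S2 and \S5]{BM1}.
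\begin{enumerate}
\item[(Y1)] The functors $\ev_c\simeq\PSh_\V(\CC)(yc,-)$ to $\V$ are jointly conservative, and they preserve colimits and tensors.
\item[(Y2)] For every presentable $\V$-module $M$, restriction along $y$ is an equivalence $\Fun^\LL_\V(\PSh_\V(\CC),M)\iso\Fun_\V(\CC,M)$.
\end{enumerate}

\begin{construction}\label{con:eff}
Fix a small dense full subcategory $\K\subset\V$ containing the unit $1$. Let $C$ be the underlying category of $\CC$. For $c\in\CC$ and $K\in\V$ put
\[
N_c(K)=\hom_\V\big(K,\CC(-,c)\big)\in\PSh(C).
\]
Thus $N_c(1)$ is represented by $c$, and $N_c(K)$ is represented by the cotensor $c^K$ if the latter exists. For a functor $F\colon C\to M$ to a presentable $\V$-module, let $F_!\colon\PSh(C)\to M$ be its colimit preserving extension. We call $F$ \emph{effective} if for every $c$ the structure map at $K=1$,
\begin{equation}\label{eq:unit}
F(c)\longrightarrow\int^{K\in\K}K\otimes F_!N_c(K),
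\end{equation}
is an equivalence.
\end{construction}

The next statement is a variant of the coend criterion for lax epimorphisms in \cite{AESV}.

\begin{proposition}\label{prop:eff}
Let $U\colon\Fun_\V(\CC,M)\to\Fun(C,M)$ be the forgetful functor.
\begin{enumerate}
\item Every effective functor lies in the essential image of $U$.
\item If $U\FF$ is effective, then $\hom(\FF,\GG)\to\hom(U\FF,U\GG)$ is an equivalence for every $\GG$.
\end{enumerate}
\end{proposition}
\begin{proof}
The free presentable $\V$-module on $C$ is $\V\otimes\PSh(C)\simeq\Fun(C^\op,\V)$. The underlying functor of $y$ therefore extends to a module map
\[
j_!\colon\Fun(C^\op,\V)\to\PSh_\V(\CC),
\]
and (Y2) identifies $U$ with precomposition by $j_!$. The right adjoint $j^*$ of $j_!$ sends $P$ to $\PSh_\V(\CC)(y(-),P)$. It preserves colimits and tensors by (Y1), so $j_!\dashv j^*$ is an adjunction of presentable $\V$-modules. Consequently, precomposition by $j^*$ defines a left adjoint $L$ of $U$.

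We compute the unit $F\to ULF$ at an object $c$. Let $\widehat F\colon\Fun(C^\op,\V)\to M$ be the module map extending $F$. The unit is obtained by applying $\widehat F$ to the map
\[
1\otimes N_c(1)\longrightarrow j^*j_!(1\otimes N_c(1))\simeq\CC(-,c)
\]
that classifies $\id_c$. Density of $\K$ gives $\CC(-,c)\simeq\int^{K\in\K}K\otimes N_c(K)$, and the displayed map is the structure map at $K=1$. Since $\widehat F$ preserves colimits and $\widehat F(K\otimes N)\simeq K\otimes F_!N$, the unit is the map \eqref{eq:unit}.

So $F\simeq ULF$ if $F$ is effective, which proves (1). If $U\FF$ is effective, the triangle identity shows that $U$ inverts the counit $LU\FF\to\FF$. As $U$ is conservative, this counit is an equivalence, which proves (2).
\end{proof}

For the rest of this section we take $\V=\Cat$ and $\K=\Delta$.

\begin{definition}\label{def:gen}
Let $\R$ be a collection of reflections in a $2$-category $\CC$. Let $\overline\R$ be the smallest class of retractions in $\PSh(\iota_1\CC)$ that contains the constant diagrams and the Yoneda images of the members of $\R$, and that is closed under composition and colimits (hence also under retracts). We say that $\R$ \emph{generates} $\CC$ if for all $c\in\CC$ and $n\ge0$ the retraction
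\begin{equation}\label{eq:gen}
N_c[0]\longrightarrow N_c[n]\longrightarrow N_c[0]
\end{equation}
given by the degeneracy and the last vertex belongs to $\overline\R$.
\end{definition}

\begin{theorem}\label{thm:general}
Suppose that $\R$ generates $\CC$. Then $\FUN(\CC,\DD)\to\FUN(\iota_1\CC,\DD)$ is fully faithful for every $2$-category $\DD$. Its essential image consists of the functors that send the members of $\R$ to reflections.
\end{theorem}
\begin{proof}
The condition on the image is clearly necessary. We view $\DD$ as a full sub-$2$-category of $M=\PSh_{\Cat}(\DD)$. Suppose that $F\colon\iota_1\CC\to\DD$ sends the members of $\R$ to reflections. We claim that $F$ is effective as a functor to $M$.

For $d\in\DD$ the functor $\Phi=\ev_d\circ F_!\colon\PSh(\iota_1\CC)\to\Cat$ preserves colimits, and it restricts to $\DD(d,F(-))$ on representables. Consider the class of retractions that $\Phi$ sends to reflections. It contains $\R$ and the constant diagrams, it is closed under composition, and it is closed under colimits by Lemma~\ref{lem:refl}(3). It therefore contains \eqref{eq:gen}. Proposition~\ref{prop:key}, applied to $X_n=\Phi(N_c[n])$, shows that $X_0\to|X|$ is an equivalence. By (Y1) this map is the image of \eqref{eq:unit} under $\ev_d$, and the $\ev_d$ are jointly conservative. This proves the claim.

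By Proposition~\ref{prop:eff}(1), $F$ extends to a $2$-functor $\CC\to M$, which lands in $\DD$ because it does so on objects. This identifies the essential image.

The claim also applies to the restriction of any $2$-functor $\FF\colon\CC\to\DD$. So $\hom(\FF,\GG)\simeq\hom(U\FF,U\GG)$ for all $\GG\colon\CC\to M$ by Proposition~\ref{prop:eff}(2). Replacing $\GG$ by its pointwise cotensors $\GG^{[n]}$, we see that restriction induces an equivalence on mapping categories as well.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\CC$ be a $2$-category that has cotensors with $[1]$ or has tensors with $[1]$, and let $\DD$ be any $2$-category. Then $\FUN(\CC,\DD)\to\FUN(\iota_1\CC,\DD)$ is fully faithful. For $F\colon\iota_1\CC\to\iota_1\DD$ the following are equivalent:
\begin{enumerate}
\item $F$ has an enhancement to a $2$-functor, which is then unique.
\item $Ff\dashv Fg$ whenever $f\dashv g$.
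\item For all $c\in\CC$, the functor $F$ sends $c\to c^{[1]}\xrightarrow{\ev_1}c$ to a reflection. In the case of tensors, this diagram is replaced by $c\xrightarrow{i_1}[1]\otimes c\to c$.
\end{enumerate}
\end{theorem}
\begin{proof}
Passing to opposites preserves reflections and exchanges tensors with cotensors, so we may assume that $\CC$ has cotensors. The diagrams in (3) are reflections because $\{1\}\to[1]\to[0]$ is one. Hence $(1)\Rightarrow(2)\Rightarrow(3)$, and by Theorem~\ref{thm:general} it remains to show that the collection $\R$ of these diagrams generates $\CC$.

Cotensors with $[1]^n$ exist by iteration. The retraction $N_c[0]\to N_c([1]^n)\to N_c[0]$ associated with the terminal object of $[1]^n$ is a composite of $n$ members of $\R$. The maps
\[
k\mapsto(\underbrace{1,\dots,1}_k,0,\dots,0)\qquad\text{and}\qquad(e_1,\dots,e_n)\mapsto e_1+\dots+e_n
\]
exhibit $[n]$ as a retract of $[1]^n$, and both preserve terminal objects. So \eqref{eq:gen} is a retract of this composite and lies in $\overline\R$.
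\end{proof}

Theorem~\ref{thm:general} also applies to the full sub-$2$-category $\bm\Delta\subset\CAT$ spanned by the $[n]$. The following is the theorem of Abell\'an \cite{Abe} mentioned in the introduction, except that the statement there also requires the adjunctions $d^{i+1}\dashv s^i$ to be preserved.

\begin{corollary}
The restriction $\FUN(\bm\Delta,\DD)\to\FUN(\Delta,\DD)$ is fully faithful. Its essential image consists of those $F$ with $Fs^i\dashv Fd^i$ for all $[n]\xrightarrow{d^i}[n+1]\xrightarrow{s^i}[n]$, $0\le i\le n$.
\end{corollary}
\begin{proof}
We show that the collection $\R$ of these reflections generates $\bm\Delta$. All pushouts of simplicial sets below are along monomorphisms, so they are also pushouts in $\PSh(\Delta)$. If $A\to B\to A$ is in $\overline\R$ and $A\to A'$ is any map, then the cobase change $A'\to B\amalg_AA'\to A'$ is in $\overline\R$, since it is a pushout along a map of constant diagrams.

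The prism $\Delta^n\times\Delta^1$ is built from $\Delta^n\times\{1\}$ by attaching, for $i=0,\dots,n$ in turn, the simplex $(0,0)<\dots<(i,0)<(i,1)<\dots<(n,1)$ along its $i$th face. Each step is a cobase change of a member of $\R$, with the retraction moving $(i,0)$ to $(i,1)$. Hence
\[
I(B)=\big(B\times\{1\}\to B\times\Delta^1\xrightarrow{\pr}B\big)
\]
lies in $\overline\R$ for $B=\Delta^n$, and by taking colimits for every $B$.

Now write \eqref{eq:gen} as $A\xrightarrow{s}B\xrightarrow{r}A$. Here $B$ is the nerve of the poset $\Fun([n],c)$, and $\id\le sr$ defines a homotopy $H\colon B\times\Delta^1\to B$ under and over $A$. Put $T=B\times\{1\}\cup A\times\Delta^1$. The retraction $B\times\{1\}\to T\to B$ is a cobase change of $I(A)$, so it lies in $\overline\R$. It includes into $I(B)$, and it maps to the constant diagram at $A$ by means of $r$. The pushout of these two maps is a member $A\to Z\to A$ of $\overline\R$, where $Z=(B\times\Delta^1)\amalg_TA$. The map $B\times\{0\}\to Z$ and the map $Z\to B$ induced by $H$ exhibit \eqref{eq:gen} as a retract of it.
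\end{proof}

\section{Naturality of the Yoneda embedding}\label{sec:yoneda}
We first spell out Theorem~\ref{thm:main} for $\CC=\CAT$.

\begin{corollary}\label{cor:cat}
Every natural transformation between the underlying functors of two $2$-functors $\CAT\to\DD$ is uniquely $2$-natural. If $F\colon\Cat\to\widehat\Cat$ preserves adjoint pairs, then for every $A\in\Cat$ evaluation at $\id_A$ is an equivalence
\[
\FUN(\Cat,\widehat\CAT)\big(\Fun(A,-),F\big)\iso F(A).
\]
\end{corollary}
\begin{proof}
The first claim is part of Theorem~\ref{thm:main}. By the same theorem, $F$ is the restriction of a $2$-functor and the left hand side is a category of $2$-natural transformations. So the second claim is the $2$-categorical Yoneda lemma.
\end{proof}

The first claim contains \cite[Proposition~2.1 and Theorem~2.3]{Len}. The second identifies the category of all $1$-natural transformations $\incl\to\PSh$ with $\Spc$, and \cite[Theorem~1.5]{Len} describes the fiber over the terminal space.

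Now let $\V$ be any presentably monoidal category. The category $\Cat_\V$ of small $\V$-categories is tensored over $\Cat$ \cite{GH}. This makes it a $2$-category $\CAT_\V$ with tensors, whose mapping categories are $\Fun_\V(-,-)$. Let $\PR^\LL_\V\subset\widehat\CAT_\V$ be the locally full sub-$2$-category of presentable $\V$-modules, with mapping categories $\Fun^\LL_\V(-,-)$. By \cite[\S3]{BM1}, property (Y2) makes $\PSh_\V$ a $1$-functor $\Cat_\V\to\iota_1\PR^\LL_\V$, and it makes $y$ a $1$-natural transformation $\incl\to\PSh_\V$ of functors to $\widehat\Cat_\V$.

\begin{theorem}\label{thm:enriched}
The functor $\PSh_\V$ has a unique enhancement to a $2$-functor
\[
\PSH_\V\colon\CAT_\V\to\PR^\LL_\V.
\]
Its composite with any $2$-functor out of $\PR^\LL_\V$, such as the forgetful functor to $\widehat\CAT_\V$ or $\widehat\CAT$, also has a unique enhancement. The Yoneda embedding has a unique enhancement to a $2$-natural transformation $\incl\to\PSH_\V$, and this makes the equivalence \textup{(Y2)} $2$-natural in both variables.
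\end{theorem}
\begin{proof}
For every $M\in\PR^\LL_\V$, the $1$-naturality of $y$ gives an equivalence of $1$-functors
\[
\Fun^\LL_\V(\PSh_\V(-),M)\simeq\Fun_\V(-,M).
\]
The right hand side preserves reflections by Lemma~\ref{lem:refl}(2), applied to $\widehat\CAT_\V$. By the same lemma applied to $\PR^\LL_\V$, the functor $\PSh_\V$ preserves reflections. So does its composite with any $2$-functor. The existence and uniqueness of all the enhancements now follow from Theorem~\ref{thm:main}. Finally, (Y2) is precomposition with the $2$-natural transformation $y$, so it is $2$-natural.
\end{proof}

\begin{remark}
Restriction of enriched presheaves is contravariantly $2$-functorial. Passing to left adjoints by \cite[Theorem~3.1.11]{HHLN2} gives a second $2$-functor $\CAT_\V\to\widehat\CAT$, as in \cite[Construction~2.2]{Len}. Heine \cite[Theorem~1.5 and Corollary~1.6]{Hei2} identified its underlying $1$-functor with $\PSh_\V$. By Theorem~\ref{thm:enriched}, this identification lifts uniquely to an equivalence of $2$-functors.
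\end{remark}

For $\V=\Cat_{n-1}$ with the cartesian product we have $\Cat_\V=\Cat_n$, which underlies an $(n+1)$-category $\CAT_n$. We write $\PSh_n$ for the presheaf functor in this case.

\begin{theorem}\label{thm:n-yoneda}
Let $1\le n\le\omega$. Then $\PSh_n\colon\Cat_n\to\widehat\Cat_n$ has a unique enhancement to an $(n+1)$-functor, and $y\colon\incl\to\PSh_n$ has a unique enhancement to an $(n+1)$-natural transformation.
\end{theorem}
\begin{proof}
We first show, following \cite[\S1]{Len}, that $y$ has a unique enhancement with respect to any given enhancement $\mathbb P$ of $\PSh_n$.

Joyal's category $\Theta_n$ is dense in $\Cat_n$, so the space of endomorphisms of $\id_{\Cat_n}$ is the set of endomorphisms of $\id_{\Theta_n}$. Such an endomorphism is the identity on each globe, by induction on the dimension: it fixes the boundary by naturality, and the top cell is the only cell with its source and target. By naturality it then fixes every cell of every object of $\Theta_n$. So $\hom(\incl,\incl)$ is contractible.

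Consider the maps
\[
\hom_{\iota_1\FUN(\CAT_n,\widehat\CAT_n)}(\incl,\mathbb P)\longrightarrow\hom_{\Fun(\Cat_n,\widehat\Cat_n)}(\incl,\PSh_n)\longrightarrow\iota_0\PSh_n([0]),
\]
where the second is evaluation at $[0]$. The composite is an equivalence by the enriched Yoneda lemma. Since $y$ is pointwise fully faithful, it is a monomorphism, and the fiber of the second map over $y_{[0]}$ is the subspace of those $\rho$ with $\rho_{[0]}\simeq y_{[0]}$. By naturality with respect to maps out of $[0]$, these are exactly the $\rho$ that factor through $y$. The fiber is therefore $\hom(\incl,\incl)$, which is contractible. Hence the fiber of the first map over $y$ is contractible, as claimed.

It now suffices to show that the space of enhancements of the pair $(\PSh_n,y)$ is contractible. Let $\DD\subset\widehat\CAT_n$ be the locally full sub-$(n+1)$-category of presentable $\Cat_{n-1}$-modules and functors preserving colimits and tensors. For $M\in\DD$ and $K\in\Theta_n$, the $n$-category $\FUN(K,M)$ belongs to $\DD$, with pointwise colimits and tensors. Applying (Y2) to these targets shows that
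\[
y^*\colon\DD(\PSh_n(A),M)\to\FUN(A,M)
\]
is an equivalence of $n$-categories for all $A\in\Cat_n$. By the enriched Yoneda lemma, the inclusion $\DD\subset\widehat\CAT_n$ thus has an enriched partial left adjoint defined on $\CAT_n$, and the space of such adjoints together with a unit is contractible. The same holds for the underlying $1$-categories.

Every enhancement of $(\PSh_n,y)$ is such an enriched adjoint with its unit: the functor lands in $\DD$ because $\DD$ is locally full, and the universal property is checked objectwise. The space of enhancements is therefore a fiber of a map between contractible spaces.
\end{proof}

\section{Rigidity in higher dimensions}\label{sec:higher}
The last proof used that the Yoneda embedding is fully faithful. Corollary~\ref{cor:cat} shows that this is unnecessary for $n=1$. For larger $n$ it cannot be dropped, even though $\CAT_n$ has all tensors and cotensors.

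\begin{proposition}\label{prop:counter}
Let $2\le n\le\omega$.
\begin{enumerate}
\item There is a functor $\Cat_n^\op\to\Cat_n$ whose space of enhancements to an $(n+1)$-functor has at least two components.
\item There is an $(n+1)$-functor $\FF\colon\CAT_n\to\CAT_n$ and a natural transformation $\id\to\iota_1\FF$ that has no $(n+1)$-natural enhancement.
\end{enumerate}
\end{proposition}
\begin{proof}
Recall that the gaunt $n$-categories, that is, the strict ones whose only invertible cells are identities, form a full subcategory of $\Cat_n$ that contains $\Theta_n$ and is closed under products; see \cite{BSP}. Let $A$ be the gaunt $2$-category with one object, one $1$-cell, and the commutative monoid $\mathbb N^2$ of $2$-cells. Let $\tau\colon A\to A$ swap the two coordinates.

For $K,L\in\Theta_n$ we claim that addition is a bijection
\begin{equation}\label{eq:split}
\hom(K,A)\times\hom(L,A)\longrightarrow\hom(K\times L,A).
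\end{equation}
A functor $\phi\colon K\times L\to A$ is determined by its values on $2$-cells. Let $\alpha$ be a $2$-cell of $K$ between $1$-cells $x\to x'$, and let $\beta$ be a $2$-cell of $L$ between $1$-cells $z\to z'$. The two ways of writing $(\alpha,\beta)$ as a horizontal composite give
\[
\phi(\alpha,\beta)=\phi(\alpha,z')+\phi(x,\beta)=\phi(x',\beta)+\phi(\alpha,z).
\]
If $\beta$ is the identity of a $1$-cell, this says $\phi(\alpha,z')=\phi(\alpha,z)$. As $L$ is connected, $\phi_1=\phi(-,z)$ is independent of $z$. Likewise $\phi_2=\phi(x,-)$ is independent of $x$. The displayed formula shows that $\phi\mapsto(\phi_1,\phi_2)$ is inverse to \eqref{eq:split}.

Let $\GG=\FUN(-,A)$ be the $(n+1)$-functor represented by $A$, and put $G=\iota_1\GG$. The bijection \eqref{eq:split} is natural in $K$ and $L$, and its target is $\hom(L,GK)$. By density of $\Theta_n$, the rule $(\phi_1,\phi_2)\mapsto(\tau\phi_1,\phi_2)$ therefore defines an automorphism of $G|_{\Theta_n^\op}$. Since $G$ takes colimits to limits, it is right Kan extended from $\Theta_n^\op$, so this extends to an automorphism $u$ of $G$. The component $u_{[0]}$ is the identity. The component at the $2$-globe is not, as it swaps the coordinates on the set $\mathbb N^2$ of objects.

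By the enriched Yoneda lemma, an $(n+1)$-natural endomorphism of $\GG$ is postcomposition with an endomorphism of $A$, so it is determined by its component at $[0]$. Hence $u$ has no $(n+1)$-natural enhancement. In other words, $(\GG,\id)$ and $(\GG,u)$ are inequivalent enhancements of $G$, which proves (1).

For (2), let $\FF=\FUN(\GG(-),A)$. By currying, natural transformations $\id\to\iota_1\FF$ correspond to endomorphisms of $G$. The one corresponding to $\id_G$ is evaluation, which is $(n+1)$-natural. The one corresponding to $u$ is different from evaluation but has the same component at $[0]$. As $\id_{\CAT_n}$ is corepresented by $[0]$, it cannot be $(n+1)$-natural.
\end{proof}

Now let $\V$ be $\Cat_\omega$ with the Gray tensor product $\otimes$ \cite{Cam2}. This is a presentably monoidal category with unit $[0]$, and the product of a $k$-category and an $l$-category is a $(k+l)$-category. We use the following results.
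\begin{enumerate}
\item[(G1)] Reversing the odd-dimensional cells is an antimonoidal self-equivalence of $\V$ \cite[Proposition~2.4.17]{Mas}. It preserves $\Theta=\Theta_\omega$.
\item[(G2)] Every object of $\Theta$ is a retract of some $[1]^{\otimes k}$ \cite{Cam1}.
\item[(G3)] Let $m,n\ge1$ be finite. Send a functor $D\colon\Theta_m^\op\to\Cat_n$ satisfying the Segal condition to the sequence
\[
D_{[0]}\to\int^{K\in\Theta_1}D_K\otimes K\to\dots\to\int^{K\in\Theta_m}D_K\otimes K.
\]
As a functor to sequences $A_0\to\dots\to A_m$ with $A_i\in\Cat_{n+i}$, this has a right adjoint. The counit is an equivalence at every sequence in which each $A_i\to A_{i+1}$ is $i$-surjective \cite[Theorem~3.5.5]{Lou}. We only need the case of constant sequences.
\end{enumerate}

\begin{lemma}\label{lem:gray}
Write $(-)^K$ for the right adjoint of $K\otimes-$. For every $A\in\Cat_\omega$ the structure map $A\to\int^{K\in\Theta}K\otimes A^K$ at $K=[0]$ is an equivalence.
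\end{lemma}
\begin{proof}
This map is a section of the evaluation map. By (G1) it therefore suffices to show that the evaluation $\int^{K\in\Theta}[K,A]\otimes K\to A$ is an equivalence, where $[K,-]$ is right adjoint to $-\otimes K$.

A map from a sequence to a constant sequence is the same as a map out of its last term. So the right adjoint in (G3) sends the constant sequence at $\iota_nA$ to $K\mapsto\iota_n[K,\iota_nA]$, and (G3) says that the evaluation
\[
\int^{K\in\Theta_m}\iota_n[K,\iota_nA]\otimes K\longrightarrow\iota_nA
\]
is an equivalence. For $L\in\Theta$ we have $\hom(L,\iota_n[K,\iota_nA])\simeq\hom(L\otimes K,A)$ once $n\ge\dim K+\dim L$. Hence the colimit of $\iota_n[K,\iota_nA]$ over $n$ is $[K,A]$. The claim follows by taking the colimit over $n$ and then over $m$.
\end{proof}

\begin{theorem}\label{thm:gray}
Let $\CC$ and $\DD$ be enriched in $\V=(\Cat_\omega,\otimes)$, with underlying categories $C$ and $D$. If $\CC$ has cotensors with $[1]$ or has tensors with $[1]$, then the forgetful functor $\Fun_\V(\CC,\DD)\to\Fun(C,D)$ is fully faithful.
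\end{theorem}
\begin{proof}
Passing to opposites and using (G1), we may assume that $\CC$ has cotensors with $[1]$. We apply Construction~\ref{con:eff} with $\K=\Theta$ and embed $\DD$ into $M=\PSh_\V(\DD)$. By Proposition~\ref{prop:eff}(2) it suffices to show that the underlying functor of every $\V$-functor $\CC\to M$ is effective. By (Y2) such a functor is the composite of $y$ with a module map preserving colimits. Such maps preserve effectivity, so it is enough to treat $y\colon C\to\PSh_\V(\CC)$.

The right adjoint of $y_!\colon\PSh(C)\to\PSh_\V(\CC)$ sends the cotensor $(yc)^K$ to $N_c(K)$. The counit thus gives a map
\[
y_!N_c(K)\longrightarrow(yc)^K,
\]
natural in $K\in\V$. Since $y$ is fully faithful, it is an equivalence whenever $(yc)^K$ is representable. By assumption and induction, this is the case for $K=[1]^{\otimes k}$. By (G2) the map is then an equivalence for all $K\in\Theta$.

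For $x\in\CC$, the functor $\ev_x$ consequently sends the map \eqref{eq:unit} for $y$ to the map of Lemma~\ref{lem:gray} for $A=\CC(x,c)$. So $y$ is effective by (Y1).
\end{proof}

Together with Proposition~\ref{prop:eff}(1), the proof shows that the essential image consists of the functors that are effective as functors to $\PSh_\V(\DD)$. In the Gray-enriched case we do not obtain a description of this image by adjunctions, as we did in Theorem~\ref{thm:main}.

\end{document}
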